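\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\Kato}{\mathcal K(M)}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the pointwise Weyl laws]{A short proof of the pointwise Weyl laws for Schr\"odinger operators with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Zhang proved that on a closed Riemannian manifold of dimension $n\ge2$ the operator $-\Delta_g+V$ obeys the pointwise Weyl law with remainder $o(\la^n)$ if $V$ is in the Kato class, and with remainder $O(\la^{n-1})$ if $V\in L^n$. We give short proofs of both theorems. The first follows from the Dyson series and Karamata's argument. For the second we compare the free and perturbed spectral projections directly, without smoothing them, by one semigroup identity and H\"older's inequality. The resulting estimate improves itself under iteration, so no spectral cluster bound for the perturbed operator is needed as input. Nor do we use pseudo-differential operators, dyadic decompositions or $L^p$ eigenfunction estimates. The same proof gives the sharp remainder for potentials in weak $L^n$, which include the Coulomb potential.
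\end{abstract}
\maketitle

This paper gives a simpler proof of the pointwise Weyl laws of Huang--Zhang \cite{hz} for the Schr\"odinger operators $H_V=-\Delta_g+V$. Here $(M,g)$ is a smooth closed Riemannian manifold of dimension $n\ge2$, with distance $d_g$ and volume element $dy$. The potential $V$ is real and lies in the Kato class $\Kato$, which means that
\[
\lim_{\delta\to0}\ \sup_{x\in M}\int_{d_g(x,y)<\delta}W_n(d_g(x,y))\,|V(y)|\,dy=0,
\]
where $W_2(r)=\log(2+r^{-1})$ and $W_n(r)=r^{2-n}$ for $n\ge3$. Such potentials are integrable, and the class contains $L^p(M)$ whenever $p>n/2$.

As usual, $H_V$ is the self-adjoint operator of the quadratic form $\int_M(|\nabla f|^2+V|f|^2)$ on $H^1(M)$. This definition rests on the standard inequality
\begin{equation}\label{form}
\int_M|V||f|^2\,dy\le\tfrac12\|\nabla f\|_2^2+C_0\|f\|_2^2,\qquad f\in H^1(M),
\end{equation}
which also shows that $H_V$ is bounded below and has discrete spectrum; see \cite{BSS}, \cite{simon}. Adding a constant to $V$ changes the main term of the Weyl law by $O(\la^{n-2})$, so we may suppose that $H_V\ge0$. Fix a real orthonormal basis $\{e_k\}$ of $L^2(M)$ with $H_Ve_k=\tau_k^2e_k$, $\tau_k\ge0$, and put
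\[
N_V(\la,x)=\sum_{\tau_k\le\la}e_k(x)^2,\qquad c_n=(2\pi)^{-n}\omega_n,
\]
where $\omega_n=\pi^{n/2}/\Gamma(\frac n2+1)$. When $V=0$ we write $H^0$ and $N^0$. The classical pointwise Weyl law of Avakumovi\'c \cite{ava}, Levitan \cite{lev} and H\"ormander \cite{hor} states that
\begin{equation}\label{free}
\sup_{x\in M}|N^0(\la,x)-c_n\la^n|\le C(1+\la)^{n-1},\qquad \la\ge0.
\end{equation}

For Kato potentials, Huang--Sogge \cite{hs} showed that the integrated Weyl law keeps the remainder $O(\la^{n-1})$. Frank--Sabin \cite{fs} treated the pointwise problem in dimension three. They obtained the remainder $o(\la^3)$ in the Kato class, and $O(\la^2)$ when $\int_M d_g(x,y)^{-2}|V(y)|\,dy$ is bounded in $x$. The following two theorems, valid in every dimension, are the main results of \cite{hz}.

\begin{theorem}[Huang--Zhang]\label{thm1}
Let $n\ge2$ and $V\in\Kato$. Then
\[
\sup_{x\in M}|N_V(\la,x)-c_n\la^n|=o(\la^n)\qquad\text{as }\la\to\infty.
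\]
\end{theorem}

\begin{theorem}[Huang--Zhang]\label{thm2}
Let $n\ge2$ and $V\in L^n(M)$. There is a constant $C_V$ such that
\[
\sup_{x\in M}|N_V(\la,x)-c_n\la^n|\le C_V\la^{n-1}\qquad\text{for all }\la\ge1.
\]
\end{theorem}

The potentials $d_g(x,x_0)^{-2+\eta}$, $0<\eta<1$, show that no power of $\la$ can be gained in Theorem \ref{thm1} and that the exponent $n$ in the hypothesis of Theorem \ref{thm2} cannot be lowered. Their remainder has exact order $\la^{n-\eta}$ in dimension three \cite{fs} and on flat tori \cite{hztori}. As a by-product of our proof, the upper bound $O(\la^{n-\eta})$ holds on every closed manifold, and it persists in the Coulomb case $\eta=1$. See Theorem \ref{weak}.

The proof in \cite{hz} smooths the spectral projections and compares them through the wave equation. This produces a double sum over the two spectra, which is split into many frequency ranges. These are estimated by kernel bounds for pseudo-differential operators, Gaussian bounds for $e^{-tH_V}$ and Sogge's $L^p$ estimates \cite{sogge}. In Theorem \ref{thm2} the smoothing is then removed by the spectral cluster bounds of Blair--Sire--Sogge \cite{BSS}. We need none of these steps. Apart from \eqref{form}, we quote only the free law \eqref{free}, which \cite{hz} also takes as given, the basic properties of the free heat kernel, and the continuity theorem for Laplace transforms.

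Our strategy for Theorem \ref{thm2} is to keep the sharp cutoff. If $\Pi_V$ and $\Pi^0$ are the spectral projections of $H_V$ and $H^0$ for $[0,\la^2]$, then
\[
\Pi_V-\Pi^0=\Pi_V(I-\Pi^0)-(I-\Pi_V)\Pi^0 .
\]
Each product pairs eigenvalues $a\le\la^2$ of one operator with eigenvalues $b>\la^2$ of the other. For such pairs $e^{-t(b-a)}$ is the product of the two decaying factors $e^{-t|a-\la^2|}$ and $e^{-t|b-\la^2|}$, so the double sum separates for all frequencies at once. H\"older's inequality then bounds the normalized Weyl remainder up to frequency $\la$ by the $\frac34$ power of the same quantity up to frequency $2\la$. A function of polynomial growth with this property is bounded.

Several of the ideas have earlier sources. The splitting of $\Pi_V-\Pi^0$ is standard in the perturbation theory of spectral subspaces, as in Davis--Kahan \cite{dk}. Our identity \eqref{deriv} is a differential form of Heinz's solution \cite{heinz} of the Sylvester equation; see \cite{br}. Huang--Zhang already write $(b-a)^{-1}$ as an integral of exponentials in the range $\tau_k>10\la$, and we borrow their device of completing a high-frequency sum to the heat kernel for $t\le\la^{-2}$. Huang--Wang--Zhang \cite{hwz} simplified the proof of the integrated law by using only heat kernel bounds and treating $H^0$ and $H_V$ symmetrically, while keeping the smoothing and the frequency decomposition. We use the same symmetry. The proof of Theorem \ref{thm1} consists of classical arguments of Khas'minskii (see \cite[Section B.1]{simon}) and Karamata (see \cite[Section XIII.5]{feller}); a recent pointwise use of the latter is in \cite{bdy}. What we contribute is the pointwise comparison of the unsmoothed projections in Lemma \ref{key} and its use in a self-improving inequality.

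Section 1 derives Theorem \ref{thm1} from a heat kernel comparison, Lemma \ref{heat}, which is proved in Section 2. Section 3 derives Theorem \ref{thm2} from Lemma \ref{key}, which is proved in Section 4. The Appendix treats potentials of weak type and is not needed for the two theorems. We write $X\ls Y$ if $X\le CY$ with $C$ depending only on $(M,g)$ and $V$, and $\|\cdot\|_p$ for the norm of $L^p(M)$.

\section{Proof of Theorem \ref{thm1}}

The free heat kernel $p_t(x,y)=e^{-tH^0}(x,y)$ is smooth and symmetric, and for some $c>0$
\begin{equation}\label{gauss}
0\le p_t(x,y)\ls t^{-n/2}e^{-c\,d_g(x,y)^2/t},\qquad \int_Mp_t(x,y)\,dy=1,\qquad 0<t\le1.
\end{equation}
Moreover $(4\pi t)^{n/2}p_t(x,x)\to1$ uniformly in $x$ as $t\to0$. See \cite[Chapter VI]{chavel} and \cite{ly}. The next lemma contains all that we need about the perturbed semigroup.

\begin{lemma}\label{heat}
Let $V\in\Kato$. The eigenfunctions $e_k$ are continuous, and the series $e^{-tH_V}(x,y)=\sum_ke^{-t\tau_k^2}e_k(x)e_k(y)$ converges absolutely and uniformly on $M\times M$ for each $t>0$. For $0<t\le1$,
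\begin{equation}\label{heat1}
|e^{-tH_V}(x,y)|\ls t^{-n/2},\qquad \int_M|e^{-tH_V}(x,y)|\,dy\ls1,
\end{equation}
and as $t\to0$,
\begin{equation}\label{heat2}
\sup_{x,y\in M}|e^{-tH_V}(x,y)-p_t(x,y)|=o(t^{-n/2}).
\end{equation}
\end{lemma}

Taking $x=y$ and $t=\la^{-2}$ in \eqref{heat1} gives the rough bound
\begin{equation}\label{rough}
N_V(\la,x)\ls\la^n,\qquad\la\ge1.
\end{equation}

\begin{lemma}[Continuity theorem, {\cite[Section XIII.1]{feller}}]\label{laplace}
Let $\nu,\nu_1,\nu_2,\dots$ be positive measures on $[0,\infty)$ with finite Laplace transforms on $(0,\infty)$. If $\int e^{-sr}d\nu_i(r)\to\int e^{-sr}d\nu(r)$ for every $s>0$, then $\nu_i([0,r])\to\nu([0,r])$ whenever $\nu(\{r\})=0$.
\end{lemma}

To prove Theorem \ref{thm1}, take arbitrary sequences $\la_i\to\infty$ and $x_i\in M$, and define measures by
\[
\nu_i([0,r])=\la_i^{-n}N_V(\la_i\sqrt r,x_i),\qquad \nu([0,r])=c_nr^{n/2}.
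\]
By \eqref{heat2}, for every $s>0$,
\[
\int e^{-sr}d\nu_i(r)=\la_i^{-n}e^{-s\la_i^{-2}H_V}(x_i,x_i)\longrightarrow(4\pi s)^{-n/2}=\int e^{-sr}d\nu(r).
\]
Lemma \ref{laplace} with $r=1$ gives $\la_i^{-n}N_V(\la_i,x_i)\to c_n$. Since the sequences were arbitrary, $\la^{-n}N_V(\la,x)\to c_n$ uniformly in $x$. \qed

\section{Proof of Lemma \ref{heat}}

This section is standard, and stronger Gaussian bounds are known \cite{sturm}. We include it so that no estimate for $e^{-tH_V}$ has to be quoted. For $0<t\le1$ let
\[
\kappa(t)=\sup_{x\in M}\int_0^t\!\!\int_Mp_s(x,y)|V(y)|\,dy\,ds .
\]
By \eqref{gauss}, $\int_0^1p_s(x,y)\,ds\ls W_n(d_g(x,y))$, and $p_s(x,y)\le C_\delta$ when $d_g(x,y)\ge\delta$. Hence the Kato condition gives $\kappa(t)\to0$ as $t\to0$. We claim that if $\kappa(t)\le\frac12$, then
\begin{equation}\label{claim}
\|(e^{-tH_V}-e^{-tH^0})f\|_\infty\ls\kappa(t)\min\bigl\{\|f\|_\infty,\ t^{-n/2}\|f\|_1\bigr\},\qquad f\in L^2(M).
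\end{equation}

\noindent\textbf{1. Bounded potentials.}
Let $U$ be real and bounded, with $|U|\le|V|$. The Dyson series reads $e^{-tH_U}-e^{-tH^0}=\sum_{m\ge1}(-1)^mQ_m$, where $Q_m(x,y)$ equals
\[
\int_{\substack{s_0+\dots+s_m=t\\ s_i>0}}\int_{M^m}p_{s_0}(x,z_1)U(z_1)p_{s_1}(z_1,z_2)\cdots U(z_m)p_{s_m}(z_m,y)\,dz\,ds
\]
and $ds$ is Lebesgue measure in any $m$ of the variables $s_i$. Integrating in $y$, then in $(z_m,s_{m-1}),\dots,(z_1,s_0)$, we get $\int|Q_m(x,y)|\,dy\le\kappa(t)^m$.

For a pointwise bound, note that some $s_i$ is at least $t/(m+1)$. On that part of the simplex replace $p_{s_i}$ by $C((m+1)/t)^{n/2}$ and let the other times range over $[0,t]$. The chain of kernels breaks into two pieces. Integrating each piece from the break towards its end $x$ or $y$ gives one factor $\kappa(t)$ for each $z_j$. Thus
\[
|Q_m(x,y)|\ls(m+1)^{1+n/2}\kappa(t)^mt^{-n/2}.
\]
Summing over $m$ proves \eqref{claim} for $H_U$, with a constant independent of $U$.

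\medskip
\noindent\textbf{2. Passage to the limit.}
Take $U=V\mathbf 1_{\{|V|\le L\}}$ and $a=C_0+1$. For real $f\in L^2(M)$ put $u=(H_V+a)^{-1}f$ and $h=(H_U+a)^{-1}f-u$. Then $(H_U+a)h=(V-U)u$ in the sense of forms. Testing against $h$ and using \eqref{form} and Cauchy--Schwarz, we find
\[
\|h\|_{H^1}^2\ls\int_M|V-U|\,u^2\,dy\longrightarrow0\qquad\text{as }L\to\infty.
\]
So the resolvents converge strongly. Since $H_U\ge-C_0$, the semigroups do too, and \eqref{claim} follows by passing to a subsequence that converges almost everywhere.

\medskip
\noindent\textbf{3. The kernel.}
By \eqref{gauss}, \eqref{claim} and the semigroup law,
\begin{equation}\label{op}
\|e^{-tH_V}\|_{L^1\to L^\infty}\ls t^{-n/2},\qquad\|e^{-tH_V}\|_{L^\infty\to L^\infty}\ls1,\qquad0<t\le1.
\end{equation}
In particular $e_k$ is bounded. By \eqref{claim} it is the uniform limit of the smooth functions $e^{-tH^0}e_k$ as $t\to0$, so it is continuous. Interpolation gives $\|e^{-tH_V/2}\|_{L^2\to L^\infty}\ls t^{-n/4}$. Testing this on finite combinations of the $e_k$ yields $\sum_ke^{-t\tau_k^2}e_k(x)^2\ls t^{-n/2}$ for every $x$. The terms with $\tau_k>R$ therefore contribute $O(e^{-tR^2/2}t^{-n/2})$, and Cauchy--Schwarz gives the asserted convergence. The kernel is thus continuous, and \eqref{op} and \eqref{claim} become \eqref{heat1} and \eqref{heat2}. \qed

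\section{Sharp pointwise Weyl law}

We turn to Theorem \ref{thm2}. For $\la\ge1$ and $t>0$ put
\[
S_V(t)=\sup_{x\in M}\sum_ke^{-t|\tau_k^2-\la^2|}e_k(x)^2,\qquad \sigma(t)=\bigl(S^0(t)S_V(t)\bigr)^{1/2},
\]
where $S^0$ is the same quantity for $V=0$. The dependence on $\la$ is suppressed. The theorem rests on the following comparison, proved in the next section.

\begin{lemma}\label{key}
Let $V\in L^n(M)$. For $\la\ge1$,
\[
\sup_{x\in M}|N_V(\la,x)-N^0(\la,x)|\ls\la^{n-1}+\sigma(\la^{-1})+\int_{\la^{-2}}^{\la^{-1}}\sigma(t)^{1+\frac1n}\,dt.
\]
\end{lemma}

We must show that the nondecreasing function
\[
K(\la)=1+\sup_{0\le\mu\le\la}\ \sup_{x\in M}\frac{|N_V(\mu,x)-c_n\mu^n|}{(1+\mu)^{n-1}}
\]
is bounded. By \eqref{rough} we know that $K(\la)\le C_1\la$ for $\la\ge1$.

Let $\la^{-2}\le t\le\la^{-1}$, and cut $[0,2\la]$ into the intervals $I_m=[0,2\la]\cap(\la+m,\la+m+1]$, $m\in\mathbb Z$. The definition of $K$ gives
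\[
\sum_{\tau_k\in I_m}e_k(x)^2\ls K(2\la)\la^{n-1}.
\]
For $\tau\in I_m$ we have $|\tau^2-\la^2|\ge\la(|m|-1)$, and for $\tau>2\la$ we have $\tau^2-\la^2\ge\tau^2/2$. Hence, by \eqref{heat1},
\begin{equation}\label{SV}
S_V(t)\ls K(2\la)\la^{n-1}\sum_{m\in\mathbb Z}e^{-t\la|m|}+t^{-n/2}\ls K(2\la)\frac{\la^{n-2}}t .
\end{equation}
Here we used $t\la\le1$, as well as $t^{1-n/2}\le\la^{n-2}$. When $V=0$ the function $K$ is bounded by \eqref{free}, so $S^0(t)\ls\la^{n-2}/t$. Therefore
\begin{equation}\label{sigma}
\sigma(t)\ls K(2\la)^{1/2}\,\frac{\la^{n-2}}t .
\end{equation}
Now
\[
\int_{\la^{-2}}^\infty\Bigl(\frac{\la^{n-2}}t\Bigr)^{1+\frac1n}dt=n\la^{n-1}\qquad\text{and}\qquad\frac12\Bigl(1+\frac1n\Bigr)\le\frac34,
\]
so Lemma \ref{key} and \eqref{free} yield
\[
\sup_{x\in M}|N_V(\la,x)-c_n\la^n|\ls K(2\la)^{3/4}\la^{n-1},\qquad\la\ge1.
\]
Since $K$ is nondecreasing and $K(1)$ is finite, there is a constant $C_2\ge1$ with
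\begin{equation}\label{self}
K(\la)\le C_2K(2\la)^{3/4},\qquad\la\ge1.
\end{equation}
Applying this $j$ times gives
\[
K(\la)\le C_2^4\,K(2^j\la)^{(3/4)^j}\le C_2^4\,(C_12^j\la)^{(3/4)^j}.
\]
Letting $j\to\infty$, we conclude that $K(\la)\le C_2^4$. This proves Theorem \ref{thm2}. \qed

\section{Proof of Lemma \ref{key}}

Let $(A,B)$ be either $(H^0,H_V)$ or $(H_V,H^0)$. Both operators satisfy Lemma \ref{heat} and \eqref{rough}. Denote their eigenvalues and real orthonormal eigenfunctions by
\[
A\phi_j=a_j\phi_j,\qquad B\psi_k=b_k\psi_k,
\]
and their spectral projections for $[0,\la^2]$ by $\Pi_A$ and $\Pi_B$. Consider the continuous function
\[
D_{A,B}(x)=\sum_{a_j\le\la^2}\phi_j(x)\,\bigl((I-\Pi_B)\phi_j\bigr)(x)=\Pi_A(x,x)-\int_M\Pi_A(x,y)\Pi_B(x,y)\,dy.
\]
The last integral is symmetric in $A$ and $B$, so
\[
\Pi_A(x,x)-\Pi_B(x,x)=D_{A,B}(x)-D_{B,A}(x).
\]
It is therefore enough to bound $D_{A,B}$.

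For $x\in M$ and $t>0$ define functions of $y$ by
\[
u_t(y)=\sum_{a_j\le\la^2}e^{-t(\la^2-a_j)}\phi_j(x)\phi_j(y),\qquad
v_t(y)=\sum_{b_k>\la^2}e^{-t(b_k-\la^2)}\psi_k(x)\psi_k(y),
\]
and set
\[
\Phi(t,x)=\int_Mu_tv_t\,dy=\sum_{a_j\le\la^2<b_k}e^{-t(b_k-a_j)}\langle\phi_j,\psi_k\rangle\,\phi_j(x)\psi_k(x).
\]
The sums in $j$ are finite. By Lemma \ref{heat}, the sums in $k$ and their $t$-derivatives converge uniformly when $t$ stays away from $0$. The quadratic forms of $B$ and $A$ differ by $\pm V$, so $(b_k-a_j)\langle\phi_j,\psi_k\rangle=\pm\int V\phi_j\psi_k\,dy$. Consequently
\begin{equation}\label{deriv}
\partial_t\Phi(t,x)=\mp\int_MVu_tv_t\,dy.
\end{equation}
Since the $\phi_j$ are bounded, as $t\to0$ we have
\[
\Phi(t,\cdot)=\sum_{a_j\le\la^2}e^{ta_j}\phi_j\cdot e^{-tB}(I-\Pi_B)\phi_j\longrightarrow D_{A,B}\quad\text{in }L^2(M),
\]
and hence almost everywhere along a sequence. Integrating \eqref{deriv}, we obtain for any $T>0$ and almost every $x$
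\begin{equation}\label{main}
|D_{A,B}(x)|\le\|u_Tv_T\|_1+\int_0^T\|Vu_tv_t\|_1\,dt.
\end{equation}
As $D_{A,B}$ is continuous, it remains to bound the right side uniformly in $x$. We take $T=\la^{-1}$ and use H\"older's inequality in the form
\begin{equation}\label{holder}
\|Vw\|_1\le\|V\|_n\,\|w\|_1^{1-\frac1n}\|w\|_\infty^{\frac1n}.
\end{equation}

\noindent\textbf{1. Long times ($\la^{-2}\le t\le T$).}
By orthogonality, $\|u_t\|_2\|v_t\|_2\le\sigma(2t)\le\sigma(t)$. By Cauchy--Schwarz in the sums defining $u_t$ and $v_t$, we have $\|u_t\|_\infty\|v_t\|_\infty\le S^0(t)S_V(t)$. Thus
\begin{equation}\label{long}
\|u_tv_t\|_1\le\sigma(t),\qquad\|u_tv_t\|_\infty\le\sigma(t)^2.
\end{equation}
So the first term in \eqref{main} is at most $\sigma(\la^{-1})$, and \eqref{holder} gives $\|Vu_tv_t\|_1\ls\sigma(t)^{1+\frac1n}$. These account for the last two terms in the lemma.

\medskip
\noindent\textbf{2. Short times ($0<t\le\la^{-2}$).}
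Complete $v_t$ to the heat kernel:
\[
v_t=e^{t\la^2}e^{-tB}(x,\cdot)-r_t,\qquad r_t(y)=\sum_{b_k\le\la^2}e^{t(\la^2-b_k)}\psi_k(x)\psi_k(y).
\]
The exponential factors in $u_t$ and $r_t$ are at most $e^{t\la^2}\le e$. By \eqref{rough}, orthogonality and Cauchy--Schwarz, both functions are $O(\la^{n/2})$ in $L^2$ and $O(\la^n)$ in $L^\infty$. Together with \eqref{heat1} this gives
\begin{equation}\label{short}
\begin{aligned}
\|u_tv_t\|_1&\le e\,\|u_t\|_\infty\|e^{-tB}(x,\cdot)\|_1+\|u_t\|_2\|r_t\|_2\ls\la^n,\\
\|u_tv_t\|_\infty&\ls\la^n(t^{-n/2}+\la^n)\ls\la^nt^{-n/2}.
\end{aligned}
\end{equation}
By \eqref{holder},
\[
\int_0^{\la^{-2}}\|Vu_tv_t\|_1\,dt\ls\la^n\int_0^{\la^{-2}}t^{-1/2}\,dt=2\la^{n-1}.
\]
This is the remaining term, and the lemma is proved. \qed

\section{Appendix: Potentials of weak type}

Beyond the Kato condition, the hypothesis $V\in L^n(M)$ was used only in \eqref{holder}. That inequality also holds for weak Lebesgue spaces, which leads to the following extension. For $V\in L^p(M)$ with $p<n$ the bound is stated in \cite{hz}, as obtainable by modifying the argument there.

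\begin{theorem}\label{weak}
Let $n\ge2$, $\frac n2<p\le n$ and $\eta=2-\frac np$. Suppose that $\operatorname{Vol}_g\{|V|>s\}\le Cs^{-p}$ for all $s>0$. Then
\[
\sup_{x\in M}|N_V(\la,x)-c_n\la^n|\le C_{V,p}\,\la^{n-\eta},\qquad\la\ge1.
\]
In particular this holds if $|V(x)|\le C\,d_g(x,x_0)^{-2+\eta}$ with $0<\eta\le1$.
\end{theorem}

\begin{proof}
Constants may now depend on $p$. We have $V\in L^q(M)$ for $\frac n2<q<p$, so $V\in\Kato$. Since $p>1$, for every $s>0$
\[
\|Vw\|_1\le s\|w\|_1+\|w\|_\infty\int_{|V|>s}|V|\,dy\ls s\|w\|_1+s^{1-p}\|w\|_\infty.
\]
Optimizing in $s$ gives $\|Vw\|_1\ls\|w\|_1^{1-1/p}\|w\|_\infty^{1/p}$. Apply this to \eqref{long} and \eqref{short}, and take $T=\la^{\eta-2}$ in \eqref{main}. Since $\la^n\int_0^{\la^{-2}}t^{-n/(2p)}dt\ls\la^{n-\eta}$, we get
\begin{equation}\label{keyp}
\sup_{x\in M}|N_V(\la,x)-N^0(\la,x)|\ls\la^{n-\eta}+\sigma(T)+\int_{\la^{-2}}^T\sigma(t)^{1+\frac1p}\,dt.
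\end{equation}

Define $K$ as in Section 3, but with denominator $(1+\mu)^{n-\eta}$. As $\eta\le1$, it is still $O(\la)$, and it is still bounded when $V=0$. Cut $[0,2\la]$ into intervals of length at most $\ell=\la^{1-\eta}$ at the points $\la+m\ell$. On each of them the sum of $e_k(x)^2$ is $O(K(2\la)\ell\la^{n-1})$. For $\la^{-2}\le t\le T$ we have $t\la\ell\le1$, so as in \eqref{SV}
\[
S_V(t)\ls K(2\la)\,\ell\la^{n-1}\sum_{m\in\mathbb Z}e^{-t\la\ell|m|}+t^{-n/2}\ls K(2\la)\frac{\la^{n-2}}t.
\]
Thus \eqref{sigma} holds in this range, and the right side of \eqref{keyp} is $O(K(2\la)^\theta\la^{n-\eta})$ with $\theta=\frac12(1+\frac1p)<1$. This gives \eqref{self} with $\theta$ in place of $\frac34$, and the same iteration shows that $K$ is bounded.
\end{proof}

\end{document}
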